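\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\kar}{char}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pff}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\sigma}
\newcommand{\vf}{\varphi}
\newcommand{\ov}{\overline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Generically Pfister quadratic pairs}
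\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A totally decomposable algebra with quadratic pair is adjoint to a Pfister form over each of its splitting fields. We determine, in every characteristic, the exact range of the converse: it holds in degree $2^n$ and index $2^j$ if and only if $n\leq 3$ or $j\leq 1$. In particular, the converse fails for division algebras of every degree $2^n\geq 16$, and it fails in characteristic two.

\medskip\noindent
\emph{Mathematics Subject Classification (MSC 2020):} 11E39, 11E81, 16W10, 16K20.
\end{abstract}

\maketitle

\section{Introduction}

Quadratic pairs on central simple algebras are the twisted forms of quadratic forms up to similarity. In characteristic different from two they amount to orthogonal involutions. There are two natural ways to carry the notion of a Pfister form over to them. One may require the pair to be \emph{totally decomposable}, that is, a tensor product of quaternion factors. Or one may require it to be \emph{generically Pfister}, that is, adjoint to a Pfister form over every splitting field. In characteristic different from two, Karpenko's theorem \cite{Kar} shows that a pair of $2$-power degree is generically Pfister exactly when it is anisotropic or hyperbolic over every field extension.

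Bayer-Fluckiger, Parimala and Qu\'eguiner-Mathieu \cite{BPQ} asked whether the two notions agree. One implication is the Pfister Factor Conjecture: totally decomposable pairs are generically Pfister. It was proved by Becher \cite{Bec} in characteristic different from two and by Becher and Dolphin \cite{BD} in characteristic two.

In characteristic different from two, the converse holds in degree at most $8$ by \cite{BPQ} and in index at most $2$ by \cite[Thm.~2]{Bec}. Qu\'eguiner-Mathieu and Tignol \cite{QT} showed that it does not hold in general, by examples of degree $16$ and index $4$ or $8$ in characteristic zero. Their examples are orthogonal sums of two forms, so that construction cannot produce a division algebra. In characteristic two, the analogous converse for anisotropic orthogonal involutions and bilinear Pfister forms is true in all degrees, by a theorem of Nokhodkar \cite{Nok}. To our knowledge, the question has remained open for division algebras, and for quadratic pairs in characteristic two.

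In this article we settle it for every degree, index and characteristic. Generically Pfister pairs of degree $2^n$ and index $2^j$ are always totally decomposable if $n\leq 3$ or $j\leq 1$. For all other $n$ and $j$, and every field $k_0$, there is an anisotropic counterexample over a finitely generated extension of $k_0$, and it remains a counterexample over all extensions of odd degree (see Theorems~\ref{thm:examples} and~\ref{thm:main}). The underlying algebras are tensor products of quaternion algebras, so it is only the quadratic pair that fails to decompose.

We first construct examples of index $4$ over a field of iterated Laurent series. Here we follow two ideas from \cite{QT}: the example is a generic sum, and total decomposability is excluded by looking at the values of similarity factors. In characteristic two the second step needs a different argument, which we base on the bilinear Pfister factor found in \cite{BD}. The main new step is a descent (see Proposition~\ref{prop:descent}). Our examples are Witt equivalent to sums of totally decomposable pairs. Making these summands generic, we descend the examples to subfields over which the index is as large as we wish, while the pair is still generically Pfister.

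\section{Quadratic forms and quadratic pairs}\label{sec:prelim}

This section fixes notation and collects the known results on which we rely. Our general references are \cite{EKM} for quadratic forms and \cite{KMRT} for involutions and quadratic pairs. Let $F$ be a field of any characteristic.

We write $\pff{b_1,\dots,b_m}$ for the bilinear Pfister form $\qf{1,-b_1}\otimes\dots\otimes\qf{1,-b_m}$. For $a\in F$ with $1+4a\neq0$, let $\nu_a=X^2+XY-aY^2$, the norm form of $F[T]/(T^2-T-a)$. An \emph{$n$-fold Pfister form} is a quadratic form isometric to some $\pff{b_1,\dots,b_{n-1}}\otimes\nu_a$; it is anisotropic or hyperbolic. The nonzero values of a bilinear or quadratic Pfister form $\pi$ are exactly its similarity factors \cite[(6.2), (9.9)]{EKM}. They form a group, denoted $\G(\pi)$.

For $b\in F^\times$, let $[a,b)$ be the quaternion algebra with generators $u,w$ and relations $u^2=u+a$, $w^2=b$, $uw=w(1-u)$. Its norm form is $\pff{b}\otimes\nu_a$. We write $[a\mid b)$ for this algebra with the involution given by $u\mapsto u$, $w\mapsto -w$. If $\alpha^2=\alpha+a$, the matrices $u=\left(\begin{smallmatrix}\alpha&0\\0&1-\alpha\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&b\\1&0\end{smallmatrix}\right)$ show that
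\begin{equation}\label{eq:split}
[a\mid b)_{F(\alpha)}\simeq\Ad(\pff{b}).
\end{equation}
In particular this involution is orthogonal.

An \emph{$F$-algebra with quadratic pair} $(A,\s,f)$ consists of a central simple $F$-algebra $A$, an involution $\s$, orthogonal if $\kar F\neq2$ and symplectic if $\kar F=2$, and a map $f\colon\Sym(A,\s)\to F$ of the form $x\mapsto\Trd(\ell x)$, where $\ell+\s(\ell)=1$. We say that the \emph{semi-trace} $f$ is \emph{given by $\ell$}. The pair is hyperbolic if and only if $\ell$ can be chosen to be idempotent \cite[(6.14)]{KMRT}. If $(B,\tau)$ is an $F$-algebra with involution, orthogonal if $\kar F\neq 2$, then $(B,\tau)\otimes(A,\s,f)$ has involution $\tau\otimes\s$ and semi-trace given by $1\otimes\ell$.

Suppose that $\deg A=2^n$ with $n\geq1$. Then $(A,\s,f)$ is \emph{totally decomposable} if it is isomorphic to $(B,\tau)\otimes(Q,\gamma,g)$, where $Q$ is a quaternion algebra and $(B,\tau)$ is a tensor product of quaternion algebras with involution. It is \emph{generically Pfister} if $(A,\s,f)_K$ is adjoint to a Pfister form for every splitting field $K$ of $A$.

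\begin{thm}[Becher, Becher--Dolphin]\label{thm:BD}
Let $(A,\s,f)$ be a totally decomposable $F$-algebra with quadratic pair of degree $2^n$.
\begin{enumerate}
\item[(a)] $(A,\s,f)$ is generically Pfister.
\item[(b)] If $\kar F=2$, there is an $(n-1)$-fold bilinear Pfister form $\vf$ over $F$ such that, for every splitting field $K$ of $A$, we have $(A,\s,f)_K\simeq\Ad(\vf_K\otimes\chi)$ for some $1$-fold Pfister form $\chi$ over $K$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Thm.~1]{Bec} and \cite[(6.1), (7.1), (7.3)]{BD}.
\end{proof}

In order to form orthogonal sums we use generalised quadratic forms; see \cite[Chap.~I]{Knus} and \cite[\S1]{ET} for what follows. Let $(B,\theta)$ be an $F$-algebra with orthogonal involution. For a $\theta$-sesquilinear form $s$, put $s^*(x,y)=\theta(s(y,x))$. A \emph{space over $(B,\theta)$} is a finitely generated right $B$-module $V$ with a sesquilinear form $s$, taken modulo the forms $t-t^*$, such that $s+s^*$ is nonsingular. Its \emph{rank} is $\dim_FV/\dim_FB$. Spaces over $(F,\mathrm{id})$ are nonsingular quadratic forms. For $s\in B$ with $s+\theta(s)$ invertible, $[s]$ denotes the space $B$ with the form $(x,y)\mapsto\theta(x)sy$.

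A submodule $U\subseteq V$ is \emph{totally isotropic} if $s|_U$ is of the form $t-t^*$. In this case $U^\perp/U$ is a space Witt equivalent to $V$. By Witt cancellation, Witt equivalent spaces of equal rank are isometric.

The \emph{adjoint pair} $\Ad(V)$ on $\End_B(V)$ consists of the adjoint involution of $s+s^*$ and the semi-trace given by the element $\ell$ with $s(x,y)=(s+s^*)(x,\ell y)$. Every quadratic pair on $\End_B(V)$ arises in this way, and $\Ad(V)$ is isotropic or hyperbolic if and only if $V$ is.

Let $(D,\theta_0)$ be an $F$-algebra with orthogonal involution and $K\supseteq F$ a subfield of $D$ on which $\theta_0$ is the identity. A nonsingular quadratic form $\rho$ over $K$, written as $\rho(z)=s(z,z)$ with $s$ bilinear, yields a space $\rho\otimes_KD$ of rank $\dim\rho$, with form $(z\otimes d,z'\otimes d')\mapsto\theta_0(d)s(z,z')d'$. This construction respects Witt equivalence. For $\rho$ defined over $F$ we have $\rho\otimes_FD\simeq\rho_K\otimes_KD$.

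If $(B,\theta)=(D,\theta_0)\otimes\Ad(\beta)$ for a symmetric bilinear form $\beta$, then Morita equivalence identifies spaces over $(B,\theta)$ with spaces over $(D,\theta_0)$. It multiplies ranks by $\dim\beta$ and preserves orthogonal sums, scalar multiples, totally isotropic submodules and adjoint pairs. It takes $\rho\otimes_FB$ to $(\beta\otimes\rho)\otimes_FD$, and it takes $[1\otimes s]$ to $\rho_s\otimes_FD$, where $\rho_s(z)=\beta(z,sz)$.

\begin{lemma}\label{lem:sum}
Let $\deg B=2^n$ and let $V,V_1,\dots,V_m$ be spaces of rank $1$ over $(B,\theta)$. If $V$ is Witt equivalent to $V_1\perp\dots\perp V_m$ and each $\Ad(V_i)$ is totally decomposable, then $\Ad(V)$ is generically Pfister.
\end{lemma}
\begin{proof}
Over a splitting field $K$ of $B$, each $V_i$ corresponds to a quadratic form similar to an $n$-fold Pfister form, by Theorem~\ref{thm:BD}. Hence $V_K$ corresponds to a form of dimension $2^n$ whose Witt class lies in $I^n_q(K)$. Such a form is similar to a Pfister form by the Arason--Pfister Hauptsatz; see \cite[(23.4), (23.7)]{EKM}.
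\end{proof}

\section{Pairs of small index or degree}

In this section we treat the cases in which the converse of Theorem~\ref{thm:BD}(a) holds. Let $Q$ be a quaternion division algebra over $F$ with an orthogonal involution $\theta$, and let $E$ be the function field of its conic. We use two facts, both valid in any characteristic.
\begin{enumerate}
\item[(C1)] A space over $(Q,\theta)$ which is hyperbolic over $E$ is hyperbolic \cite{BD15}.
\item[(C2)] For a nonsingular quadratic form $\rho$ over $F$, the anisotropic part of $\rho_E$ is defined over $F$ \cite[\S29]{EKM}.
\end{enumerate}
In characteristic different from two, the next statement is \cite[Thm.~2]{Bec}, and the use of (C1) and (C2) for this purpose comes from there.

\begin{prop}\label{prop:index2}
Let $(A,\s,f)$ be generically Pfister with $\ind A\leq2$. Then $(A,\s,f)\simeq\Ad(\psi)\otimes(Q,\gamma,g)$ for a bilinear Pfister form $\psi$ over $F$ and an $F$-quaternion algebra with quadratic pair $(Q,\gamma,g)$. In particular, $(A,\s,f)$ is totally decomposable.
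\end{prop}
\begin{proof}
This is clear if $A$ is split. Otherwise write $(A,\s,f)=\Ad(V)$ for a space $V$ over $(Q,\theta)$ as above, and choose an orthogonal summand $V_0$ of $V$ of rank $1$. If $V$ is isotropic, then $V_E$ is hyperbolic. By (C1) so is $V$, and then $V\simeq\pff{1,\dots,1}\otimes V_0$. We may therefore assume that $V$ is anisotropic.

The semi-trace of $\Ad(V_0)$ is given by some $u_0\in Q\setminus F$ with $u_0^2=u_0+a$, where $a\in F$. Indeed, if $\kar F=2$, any element giving the semi-trace will do, and otherwise we add a nonzero skew-symmetric element to $\frac12$. Let $K=F(\alpha)$ with $\alpha^2=\alpha+a$. This is a separable quadratic extension which splits $Q$; let $\iota$ be its nontrivial automorphism. Over $K$, the same semi-trace is given by the idempotent $(u_0+\alpha-1)/(2\alpha-1)$, so $(V_0)_K$ is hyperbolic. As $\Ad(V)_K$ is adjoint to a Pfister form, $V_K$ is hyperbolic as well.

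Let $W\subseteq V_K$ be totally isotropic of half the rank. The submodule $W\cap\iota(W)$ is defined over $F$, hence zero. The projection $e\in A_K$ onto $W$ along $\iota(W)$ satisfies $\s(e)=1-e=\iota(e)$, and both $e$ and $1-e$ give the semi-trace $f_K$. Therefore
$$u=\alpha e+(1-\alpha)(1-e)$$
lies in $A$, satisfies $u^2=u+a$ and $\s(u)=1-u$, and gives $f$. The centraliser of $F(u)\simeq K$ in $A$ is split. On it, $\s$ is a unitary involution, so it is adjoint to a diagonal hermitian form. The diagonal entries lie in $F^\times$, and we may take the first to be $1$. They define a bilinear form $\vf$ over $F$ such that $\Ad(\vf)$ is a subalgebra with involution of $(A,\s)$ commuting with $u$. Taking its centraliser, we get
$$(A,\s,f)\simeq\Ad(\vf)\otimes(Q,\gamma,g),\quad\text{with $g$ given by $u$.}$$
So we may assume that $V=\vf\otimes V_1$, where $\Ad(V_1)=(Q,\gamma,g)$. As before, $(V_1)_K$ is hyperbolic, whereas $(V_1)_E$ is not, by (C1). Hence $(V_1)_E$ corresponds to a binary form similar to $(\nu_a)_E$. It follows that $\pi=(\vf\otimes\nu_a)_E$ is similar to a Pfister form. It is a Pfister form because it represents $1$, and it is anisotropic by (C1).

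Choose a bilinear Pfister form $\psi$ over $F$ of maximal dimension such that $(\psi\otimes\nu_a)_E$ is a subform of $\pi$; note that $\qf{1}$ has this property. Suppose that the complement is nonzero. It is the anisotropic part of $((\vf\perp-\psi)\otimes\nu_a)_E$, so by (C2) it represents some $c\in F^\times$. The Pfister form $\pi'=(\qf{1,c}\otimes\psi\otimes\nu_a)_E$ then has a subspace of more than half its dimension which embeds isometrically in $\pi$. Thus $\pi'$ is anisotropic, and $\pi$ is isotropic, hence hyperbolic, over $E(\pi')$. By the Subform Theorem \cite[(22.5)]{EKM}, $\pi'$ is a subform of $\pi$, contrary to the choice of $\psi$.

Therefore $(\vf\perp-\psi)\otimes V_1$ is hyperbolic over $E$, and (C1) yields $V\simeq\psi\otimes V_1$.
\end{proof}

As a consequence, in Theorem~\ref{thm:BD}(a) the factor carrying the quadratic pair need only be generically Pfister.

\begin{cor}
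Let $(A,\s,f)$ be generically Pfister and let $(Q,\tau)$ be an $F$-quaternion algebra with involution, orthogonal if $\kar F\neq2$. Then $(Q,\tau)\otimes(A,\s,f)$ is generically Pfister.
\end{cor}
\begin{proof}
If $K$ splits $Q\otimes_FA$, then $\ind A_K\leq2$. Apply Proposition~\ref{prop:index2} and then Theorem~\ref{thm:BD} over $K$.
\end{proof}

The case of small degree follows from known criteria, as in \cite{BPQ}.

\begin{prop}\label{prop:deg8}
A generically Pfister pair $(A,\s,f)$ with $\deg A\leq8$ is totally decomposable.
\end{prop}
\begin{proof}
We may assume that $\deg A$ is $4$ or $8$. Let $K$ be the function field of the Severi--Brauer variety of $A$. The discriminant of the pair is trivial over $K$, hence over $F$. In degree $4$ this implies total decomposability, by \cite[(15.12)]{KMRT} and \cite[(5.5)]{BD}.

In degree $8$, the two components of the Clifford algebra split over $K$. By Amitsur's theorem their Brauer classes lie in $\{0,[A]\}$. Their sum is $[A]$ by \cite[(9.14)]{KMRT}, so one component is split. A pair of degree $8$ with trivial discriminant and a split Clifford component is totally decomposable, by \cite[(42.11)]{KMRT} if $\kar F\neq2$ and by \cite[Thm.~5.1]{DQ} if $\kar F=2$.
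\end{proof}

\section{Quaternion algebras split by a triquadratic extension}

Our examples start from a quaternion algebra that is split by a triquadratic extension but does not decompose along it. This phenomenon goes back to \cite{ART} and is tied to the non-excellence of biquadratic extensions; see \cite[\S5]{ELTW} and, for characteristic two, \cite{BL}. We give a direct construction that works over any base field.

\begin{prop}\label{prop:triq}
Let $k_0$ be a field. There exist a finitely generated extension $k/k_0$, a Galois extension $L=k(\alpha_1,\alpha_2,\alpha_3)$ of degree $8$ with $a_i=\alpha_i^2-\alpha_i\in k$, a $k$-quaternion algebra $H$ and a nonzero element $\lambda$ of $M=k(\alpha_1,\alpha_2)$ such that $H_M\simeq[a_3,\lambda)$ and
$$\lambda\notin k'^\times\cdot N_{k'L/k'M}\bigl((k'L)^\times\bigr)$$
for every field extension $k'/k$ of odd degree.
\end{prop}
\begin{proof}
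Let $l=k_0(\alpha_1,\alpha_2,\alpha_3,a,b)$ be a rational function field in five variables, let $a_i=\alpha_i^2-\alpha_i$ and $k_1=k_0(a_1,a_2,a_3,a,b)$. Then $l/k_1$ is Galois with group $\Gamma\simeq(\ZZ/2\ZZ)^3$. We have $\Gamma=\Gamma_0\times\{1,\iota\}$, where $\Gamma_0$ is the stabiliser of $\alpha_3$ and $\iota$ fixes $\alpha_1$ and $\alpha_2$.

The $k_1$-algebra $H=[a,b)$ remains a division algebra over $l$. Let $H^0$ be the kernel of $\Trd$ on $H$, and let $C\subseteq\mathbb{P}(H^0)$ be the smooth conic $\Nrd=0$. Every divisor on $C_l$ has even degree. Fix a nonzero $k_1$-linear form $\xi$ on $H^0$. Let
$$Y=\prod_{\gamma\in\Gamma}C_l\qquad\text{and}\qquad L=l(Y).$$
Let $z_\gamma\in H^0\otimes_{k_1}L$ represent the generic point of the factor indexed by $\gamma$, normalised by $\xi(z_\gamma)=1$. The action of $\Gamma$ on $l$ extends to $Y$ and to $L$ by $\delta(z_\gamma)=z_{\delta\gamma}$. Put $k=L^\Gamma$. Then $L=k(\alpha_1,\alpha_2,\alpha_3)$, and $M$ is the fixed field of $\iota$. We keep the name $H$ for $H_k$ and set
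$$\lambda=\Trd(z_1z_\iota)=z_1z_\iota+z_\iota z_1\in M.$$

Over an algebraic closure, $C$ is parametrised by the matrices $z=\left(\begin{smallmatrix}-xy&x^2\\-y^2&xy\end{smallmatrix}\right)$, and $\Trd(zz')=-(xy'-x'y)^2$. Hence $\lambda\neq0$, and on $Y$ we have
$$\dv(\lambda)=2\Delta-P_1-P_\iota=\mathfrak a+\iota\mathfrak a,\qquad\text{where }\mathfrak a=\Delta-P_1.$$
Here $\Delta$ is the divisor on which the components indexed by $1$ and $\iota$ agree, and $P_\gamma$ is the pull-back of the divisor $\xi=0$ on the factor indexed by $\gamma$.

Since $z_1^2=z_\iota^2=0$, the element $e=\lambda^{-1}z_1z_\iota$ is an idempotent with $\iota(e)=1-e$. Thus $u=\alpha_3e+(1-\alpha_3)(1-e)$ and $w=z_1+z_\iota$ lie in $H_M$. We have $u^2=u+a_3$ and $w^2=\lambda$. From $we=z_\iota=(1-e)w$ we get $uw=w(1-u)$. Hence $H_M\simeq[a_3,\lambda)$.

Geometrically $Y$ is a product of projective lines, so a divisor $\mathfrak d$ on $Y$ has a multidegree $(\deg_\gamma\mathfrak d)_{\gamma\in\Gamma}$, and $\deg_{\delta\gamma}(\delta\mathfrak d)=\deg_\gamma\mathfrak d$. Define
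$$\varepsilon(\mathfrak d)=\sum_{\gamma\in\Gamma_0}\deg_\gamma\mathfrak d\ \bmod 2.$$
Then $\varepsilon(\mathfrak a)=1$, whereas $\varepsilon$ vanishes on the following divisors.
\begin{enumerate}
\item[(i)] Principal divisors.
\item[(ii)] Divisors $\mathfrak d-\iota\mathfrak d$. Indeed, $\varepsilon(\mathfrak d-\iota\mathfrak d)$ is the parity of $\sum_{\gamma\in\Gamma}\deg_\gamma\mathfrak d$. This sum is the degree of the pull-back of $\mathcal O(\mathfrak d)$ along the diagonal $C_l\to Y$, so it is even.
\item[(iii)] Divisors fixed by a subgroup of order $4$. Indeed, such a subgroup contains some $\delta\in\Gamma_0\setminus\{1\}$, and the terms indexed by $\gamma$ and $\delta\gamma$ are equal.
\end{enumerate}

Suppose that $c=\lambda y\iota(y)$ lies in $k^\times$ for some $y\in L^\times$. Then $\dv(c)=\mathfrak a'+\iota\mathfrak a'$, where $\mathfrak a'=\mathfrak a+\dv(y)$ and $\varepsilon(\mathfrak a')=1$. Let $O$ be a $\Gamma$-orbit of prime divisors. Its members have a common stabiliser and a common multiplicity $m$ in $\dv(c)$. If $\iota$ lies in the stabiliser, then $m$ is even, and we put $\mathfrak b_O=\frac m2\sum_{\mathfrak p\in O}\mathfrak p$. Otherwise the stabiliser is contained in a subgroup $\Gamma'$ of order $4$ with $\iota\notin\Gamma'$. Then $O$ is the disjoint union of two $\Gamma'$-orbits $O'$ and $\iota O'$, and we put $\mathfrak b_O=m\sum_{\mathfrak p\in O'}\mathfrak p$.

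The divisor $\mathfrak b=\sum_O\mathfrak b_O$ satisfies $\mathfrak b+\iota\mathfrak b=\dv(c)$, and $\varepsilon(\mathfrak b)=0$ by (iii). Now $\mathfrak a'-\mathfrak b$ is annihilated by $1+\iota$. As $\iota$ permutes a basis of the divisor group, $\mathfrak a'-\mathfrak b$ has the form $\mathfrak d-\iota\mathfrak d$. By (ii) we get $\varepsilon(\mathfrak a')=0$, a contradiction.

This proves the assertion for $k'=k$. If it failed for some $k'/k$ of odd degree $d$, then the norm from $k'M$ to $M$ would give $\lambda^d\in k^\times N_{L/M}(L^\times)$. This is impossible, because $\lambda^2=N_{L/M}(\lambda)$.
\end{proof}

\section{Totally decomposable pairs over valued fields}

We now establish the obstruction to total decomposability. In this section $K$ is a field with a valuation $v$, with value group $\Lambda$ and with residue field $\ov K$ of the same characteristic as $K$. We fix $y_1,\dots,y_{n-1}\in K^\times$ whose values form a basis of $\Lambda/2\Lambda$, and $a\in K$ with $v(a)\geq0$ such that $T^2-T-\ov a$ is irreducible over $\ov K$. We put
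$$\pi=\pff{y_1,\dots,y_{n-1}}\otimes\nu_a.$$

\begin{lemma}\label{lem:norm}
The form $\pi$ is anisotropic, and the function $\omega=v\circ\pi$ satisfies $\omega(z+z')\geq\min(\omega(z),\omega(z'))$. If $c\in\G(\pi)$ and $v(c)=v(y_i)$, then the residue of $-c/y_i$ is a value of $\nu_{\ov a}$ over $\ov K$.
\end{lemma}
\begin{proof}
For $I\subseteq\{1,\dots,n-1\}$ let $y_I=\prod_{i\in I}(-y_i)$. In suitable coordinates we have $\pi(z)=\sum_Iy_I\nu_a(p_I,q_I)$. As $\nu_{\ov a}$ is anisotropic, $v(\nu_a(p,q))=2\min(v(p),v(q))$. So the nonzero terms of the sum have distinct values, even modulo $2\Lambda$, and
$$\omega(z)=\min_I\bigl(v(y_I)+2\min(v(p_I),v(q_I))\bigr).$$
This gives the first two claims. If $\omega(z)=v(y_i)$, then the term of least value is the one with $I=\{i\}$, which gives the last claim.
\end{proof}

A Henselian valued field is \emph{defectless} if the degree of each finite extension is the product of its ramification index and its residue degree. In characteristic different from two, the following is a variant of the criterion in \cite[\S2]{QT}.

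\begin{prop}\label{prop:obstruction}
Let $F$ be a Henselian defectless subfield of $K$ such that $K/F$ is finite, $v(F^\times)=\Lambda$ and $\ov K/\ov F$ is separable. If there is a totally decomposable $F$-algebra with quadratic pair $(A,\s,f)$ with $(A,\s,f)_K\simeq\Ad(\pi)$, then
$$v\bigl(F^\times\cap\G(\pi)\bigr)=\Lambda.$$
\end{prop}
\begin{proof}
The left-hand side is a subgroup $\Lambda'$ of $\Lambda$ containing $2\Lambda$.

Suppose first that $\kar F\neq2$. In each quaternion factor of $(A,\s)$ choose a basis $1,i,j,ij$ with $i^2,j^2\in F^\times$, $ij=-ji$, $\s(i)=\pm i$ and $\s(j)=\pm j$. The tensor products of these elements form an $F$-basis $\mathcal E$ of $A$. For $e\in\mathcal E$ we have $\mu_e=\s(e)e\in F^\times$. Thus $e$ acts as a similitude of $\pi$ with factor $\mu_e$, and $v(\mu_e)\in\Lambda'$. For $d,e\in\mathcal E$ write $ded^{-1}=\chi_e(d)e$ with $\chi_e(d)=\pm1$. Then $\sum_{d}\chi_e(d)\chi_{e'}(d)=0$ for $e\neq e'$.

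Let $y$ be one of the $y_i$, and let $g\in A_K$ be a similitude of $\pi$ with factor $y$. Writing $g=\sum_{e}c_ee$ with $c_e\in K$, we obtain
$$c_ee=4^{-n}\sum_{d\in\mathcal E}\chi_e(d)\,dgd^{-1}.$$
Each $dgd^{-1}$ is a similitude with factor $y$. Fix a nonzero vector $z$. Since $v(2)=0$, Lemma~\ref{lem:norm} gives $\omega(c_eez)\geq v(y)+\omega(z)=\omega(gz)$ for all $e$. As $gz=\sum_ec_eez$, equality holds for some $e$. For this $e$ we have $v(y)=2v(c_e)+v(\mu_e)\in\Lambda'$. Hence $\Lambda'=\Lambda$.

Suppose now that $\kar F=2$. By Theorem~\ref{thm:BD}(b), $\pi$ is similar to a multiple of $\vf_K$ for some $\vf=\pff{b_1,\dots,b_{n-1}}$ with $b_i\in F^\times$. Let $E=F(\sqrt{b_1},\dots,\sqrt{b_{n-1}})$. The form $\vf$ is isotropic over a field between $F$ and $E$ if and only if the $2^{n-1}$ products $\prod_{i\in I}\sqrt{b_i}$ are linearly dependent over that field. As $\pi$ is anisotropic, so is $\vf$. Hence $[E:F]=2^{n-1}$, and $\vf$ is isotropic over $F(w)$ for every $w\in E\setminus F$. Moreover, the nonzero values of $\vf$ are the squares of the elements of $E^\times$, so
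$$E^{\times2}=\G(\vf)\subseteq F^\times\cap\G(\pi).$$

Extend $v$ to $EK$. We claim that $\ov E=\ov F$. If not, choose $w\in E$ with $v(w)=0$ and $\ov w\notin\ov F$. Then $\ov w$ is purely inseparable over $\ov F$, so $\ov w\notin\ov K$. Thus $K(w)/K$ is a quadratic extension with value group $\Lambda$ and residue field $\ov K(\ov w)$, over which $T^2-T-\ov a$ is still irreducible. By Lemma~\ref{lem:norm}, $\pi$ is anisotropic over $K(w)$. But $\vf$ is isotropic over $K(w)$, and hence so is $\pi$. This contradiction proves the claim.

As $F$ is defectless, $\Lambda$ has index $2^{n-1}$ in $v(E^\times)$. Since $v(E^\times)\subseteq\frac12\Lambda$, we get $v(E^\times)=\frac12\Lambda$. Therefore $\Lambda=v(E^{\times2})\subseteq\Lambda'$.
\end{proof}

\section{Descent to algebras of larger index}

A pair that is not totally decomposable cannot be extended from a totally decomposable pair over a subfield. The next result provides subfields over which the index is larger and the pair is still generically Pfister.

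\begin{prop}\label{prop:descent}
Let $F_0$ be an infinite field and $\Omega/F_0$ an extension of infinite transcendence degree. Let $(D,\theta_0)$ be a tensor product of $m$ quaternion algebras with orthogonal involution over $F_0$. Let $r\geq1$ and let $\rho_1,\rho_2$ be quadratic forms over $\Omega$ that are similar to $r$-fold Pfister forms. Let $V$ be a space of rank $2^r$ over $(D,\theta_0)_\Omega$ that is Witt equivalent to $(\rho_1\perp\rho_2)\otimes_\Omega D_\Omega$.

Then for $0\leq q\leq r$ there exist a finitely generated extension $F/F_0$ inside $\Omega$ and a generically Pfister $F$-algebra with quadratic pair $(A,\s,f)$ such that $A$ is a tensor product of $m+r$ quaternion algebras,
$$\ind A=2^q\ind D\qquad\text{and}\qquad(A,\s,f)_\Omega\simeq\Ad(V).$$
\end{prop}
\begin{proof}
We shall use the following observation twice.
\begin{enumerate}
\item[$(*)$] Let $F'\subseteq\Omega$ be finitely generated over $F_0$ and let $Z$ be a geometrically integral $F'$-variety. Let $S\to Z_\Omega$ be a dominant morphism, where $S$ is open in an affine space over $\Omega$. Then some point of $S(\Omega)$ is mapped to the generic point of $Z$, and so defines an $F'$-embedding $F'(Z)\to\Omega$.
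\end{enumerate}
Indeed, $S$ and the morphism are defined over a finitely generated extension of $F'$. Any point whose coordinates are algebraically independent over that extension will do.

\smallskip
\emph{The algebra.} Choose $c_1,d_1,\dots,c_q,d_q\in\Omega$ algebraically independent over $F_0$, and let $F_1=F_0(c_1,d_1^2,\dots,c_q,d_q^2)$. Over $F_1$, let $Q_i=[c_i,d_i^2)$ for $i\leq q$ and $Q_i=M_2(F_1)$ for $q<i\leq r$. Choose an orthogonal involution $\theta_i$ on each $Q_i$ and put
$$(B,\theta)=(D,\theta_0)_{F_1}\otimes(Q_1,\theta_1)\otimes\dots\otimes(Q_r,\theta_r).$$
Tensoring with a quaternion algebra whose two parameters are new indeterminates doubles the index. Hence $\ind B=2^q\ind D$. Over $\Omega$, on the other hand, every $Q_i$ splits, say $(Q_i,\theta_i)_\Omega=\Ad(\beta_i)$. So spaces over $(B,\theta)_\Omega$ correspond to spaces over $(D,\theta_0)_\Omega$, the rank being multiplied by $2^r$.

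\smallskip
\emph{Generic summands.} Let $P$ be the open subvariety of the affine $F_1$-space
$$\Sym(Q_1,\theta_1)\times\dots\times\Sym(Q_{r-1},\theta_{r-1})\times Q_r$$
consisting of the points $p=(s_1,\dots,s_r)$ for which $s_1,\dots,s_{r-1}$ and $s_r+\theta_r(s_r)$ are invertible. For a point $p$ over any extension of $F_1$, let $V(p)=[1\otimes s_1\otimes\dots\otimes s_r]$. Its adjoint pair is
$$(D,\theta_0)\otimes\bigotimes_{i=1}^{r-1}\bigl(Q_i,\Int(s_i^{-1})\circ\theta_i\bigr)\otimes\Ad([s_r]),$$
which is totally decomposable. For $p\in P(\Omega)$, the space $V(p)$ corresponds to $\rho(p)\otimes_\Omega D_\Omega$. Here $\rho(p)$ is the tensor product of the binary symmetric bilinear forms $(z,z')\mapsto\beta_i(z,s_iz')$ for $i<r$ and the binary quadratic form $z\mapsto\beta_r(z,s_rz)$.

Every form over $\Omega$ similar to an $r$-fold Pfister form is isometric to $\rho(p)$ for some $p\in P(\Omega)$ whose $r-1$ bilinear factors are not alternating. For such a $p$, consider the morphism to $P_\Omega$ given by
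$$(g_1,\dots,g_r,t)\longmapsto\bigl(\theta_1(g_1)s_1g_1,\ \dots,\ \theta_{r-1}(g_{r-1})s_{r-1}g_{r-1},\ \theta_r(g_r)s_rg_r+t-\theta_r(t)\bigr),$$
where $g_i\in (Q_i)_\Omega^\times$ and $t\in (Q_r)_\Omega$. It takes $\Omega$-points to points $p'$ with $\rho(p')\simeq\rho(p)$. It is dominant: over an algebraically closed field, all nondegenerate non-alternating binary symmetric bilinear forms are isometric, and so are all nonsingular binary quadratic forms.

Let $\rho_3$ be the hyperbolic $r$-fold Pfister form over $\Omega$. By $(*)$ there is a point $(p_1,p_2,p_3)\in P^3(\Omega)$, generic over $F_1$, with $\rho(p_i)\simeq\rho_i$ for $i=1,2,3$. It identifies $F_2=F_1(P^3)$ with a subfield of $\Omega$. Consider the space
$$T=V(p_1)\perp V(p_2)\perp V(p_3)$$
over $(B,\theta)_{F_2}$. By the hypothesis and Witt cancellation, $T_\Omega$ corresponds to the orthogonal sum of $V$ and a hyperbolic space of rank $2^{r+1}$ over $(D,\theta_0)_\Omega$. Hence $T_\Omega$ has a totally isotropic $B_\Omega$-submodule of rank $1$.

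\smallskip
\emph{The field.} Let $X\to P^3$ be the scheme whose fibre over $(p,p',p'')$ is the variety of totally isotropic submodules of rank $1$ in $V(p)\perp V(p')\perp V(p'')$. Put $N=\deg B$. Locally for the \'etale topology on $P^3$, this scheme is the Grassmannian of $N$-dimensional totally isotropic subspaces of a split quadratic form of dimension $3N$. These subspaces are not maximal. So $X\to P^3$ is smooth, and its fibres are geometrically integral projective homogeneous varieties. In particular $X$ is a smooth integral $F_1$-variety. Let $F=F_1(X)$.

The generic fibre of $X\to P^3$ is an $F_2$-variety with function field $F$, and we have just seen that it has an $\Omega$-point. A projective homogeneous variety with a rational point is rational \cite[(21.20)]{Bor}. By $(*)$ we may therefore identify $F$ with a subfield of $\Omega$ containing $F_2$.

The space $T_F$ has a totally isotropic submodule $U$ of rank $1$. Then $U^\perp/U$ has rank $1$, and we set
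$$(A,\s,f)=\Ad(U^\perp/U),$$
so that $A\simeq B_F$. This pair is generically Pfister by Lemma~\ref{lem:sum}. Over $\Omega$, the space $U^\perp/U$ corresponds to a space of rank $2^r$ that is Witt equivalent, and hence isometric, to $V$. Thus $(A,\s,f)_\Omega\simeq\Ad(V)$.

\smallskip
\emph{The index.} Take any $p\in P(F_1)$ and let $p'$ be obtained from $p$ by changing the sign of $s_r$. The diagonal of $V(p)\perp V(p')$ is totally isotropic of rank $1$, so $X$ has an $F_1$-point above $(p,p',p)$. As $X$ is smooth and integral, $F$ embeds over $F_1$ in a field of iterated Laurent series over $F_1$. Division algebras over $F_1$ remain division algebras over such a field. Therefore $\ind A=\ind B=2^q\ind D$.
\end{proof}

\section{The converse of the Pfister Factor Conjecture}

We now combine the last three sections to construct the counterexamples.

\begin{thm}\label{thm:examples}
Let $k_0$ be a field, $n\geq4$ and $2\leq j\leq n$. There exist a finitely generated extension $F/k_0$ and an $F$-algebra with quadratic pair $(A,\s,f)$ such that:
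\begin{enumerate}
\item[(a)] $A$ is a tensor product of $n$ quaternion algebras and $\ind A=2^j$;
\item[(b)] $(A,\s,f)$ is anisotropic and generically Pfister;
\item[(c)] $(A,\s,f)_{F'}$ is not totally decomposable for any extension $F'/F$ of odd degree.
\end{enumerate}
\end{thm}
\begin{proof}
Take $k$, $M$, $L$, $a_1,a_2,a_3$, $H$ and $\lambda$ as in Proposition~\ref{prop:triq}. Let
$$F_0=k(x_1,\dots,x_{n-1}),\qquad\Omega=k(\!(x_1)\!)\cdots(\!(x_{n-1})\!),\qquad K=M\otimes_k\Omega.$$
The extension $\Omega/F_0$ has infinite transcendence degree. Over $F_0$, put
$$(D,\theta_0)=[a_1\mid x_1)\otimes[a_2\mid x_2).$$
Since $[M:k]=4$ and $x_1,x_2$ are indeterminates, $\ind D=4$. The generators $u$ of the two factors identify $K$ with a subfield of $D_\Omega$ on which $\theta_0$ is the identity.

Let $\nu=\nu_{a_3}$, let $n_H$ be the norm form of $H$, and let $\vf=\pff{x_4,\dots,x_{n-1}}$, which is $\qf1$ if $n=4$. The forms
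$$\rho_1=\vf\otimes\pff{x_3}\otimes\nu\qquad\text{and}\qquad\rho_2=x_3\,\vf\otimes n_H$$
over $\Omega$ are similar to $(n-2)$-fold Pfister forms. As $(n_H)_M\simeq\pff{\lambda}\otimes\nu$, we have
$$(\rho_1\perp\rho_2)_K\simeq\vf\otimes\qf{1,-x_3,x_3,-\lambda x_3}\otimes\nu.$$
This is Witt equivalent to the form $\rho=\vf\otimes\pff{\lambda x_3}\otimes\nu$ over $K$. Consequently the space
$$V=\rho\otimes_KD_\Omega$$
over $(D,\theta_0)_\Omega$ has rank $2^{n-2}$ and is Witt equivalent to $(\rho_1\perp\rho_2)\otimes_\Omega D_\Omega$.

We apply Proposition~\ref{prop:descent} with $m=2$, $r=n-2$ and $q=j-2$. It yields a field $F\subseteq\Omega$, finitely generated over $k_0$, and a generically Pfister pair $(A,\s,f)$ over $F$ that satisfies (a) and $(A,\s,f)_\Omega\simeq\Ad(V)$.

Extend scalars from $\Omega$ to $K$. By \eqref{eq:split} we have $(D,\theta_0)_K\simeq\Ad(\pff{x_1,x_2})$. Hence $V_K$ corresponds to a quadratic form of dimension $2^n$ that is Witt equivalent to $\pff{x_1,x_2}\otimes(\rho_1\perp\rho_2)_K$, and so is isometric to $\pff{x_1,x_2}\otimes\rho$. That is,
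\begin{equation}\label{eq:pi}
(A,\s,f)_K\simeq\Ad(\pi)\quad\text{for}\quad\pi=\pff{x_1,x_2,\lambda x_3,x_4,\dots,x_{n-1}}\otimes\nu.
\end{equation}

Let $v$ be the standard valuation on $\Omega$, with value group $\ZZ^{n-1}$ and residue field $k$. The field $\Omega$ is maximally complete, so it and its finite extensions are Henselian and defectless. The residue field of $K$ is $M$, so $\pi$ is anisotropic by Lemma~\ref{lem:norm}. This proves (b).

Suppose that $(A,\s,f)_{F'}$ is totally decomposable for some $F'/F$ of odd degree. The algebra $F'\otimes_F\Omega$ has a residue field $\Omega'$ of odd degree over $\Omega$, and $(A,\s,f)_{\Omega'}$ is totally decomposable. For the extension of $v$ to $\Omega'$, the residue field $k'$ has odd degree over $k$, and $\ZZ^{n-1}$ has odd index in the value group $\Lambda$. Thus $v(x_1),\dots,v(x_{n-1})$ form a basis of $\Lambda/2\Lambda$. The field $K'=M\otimes_k\Omega'$ has value group $\Lambda$ and residue field $k'M$, over which $T^2-T-a_3$ is irreducible.

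By \eqref{eq:pi}, Proposition~\ref{prop:obstruction} applies to $K'/\Omega'$. It gives $c\in\Omega'^\times\cap\G(\pi_{K'})$ with $v(c)=v(\lambda x_3)$. By Lemma~\ref{lem:norm}, the residue of $-c/(\lambda x_3)$ is a value of $\nu$ over $k'M$, that is, a norm from $k'L$. The residue of $-c/x_3$ lies in $k'^\times$. Hence $\lambda\in k'^\times\cdot N_{k'L/k'M}((k'L)^\times)$, contradicting Proposition~\ref{prop:triq}. This proves (c).
\end{proof}

\begin{thm}\label{thm:main}
Let $k_0$ be a field, $n\geq1$ and $0\leq j\leq n$. The following are equivalent.
\begin{enumerate}
\item[(i)] Over every field extension of $k_0$, an algebra with quadratic pair of degree $2^n$ and index $2^j$ is totally decomposable if and only if it is generically Pfister.
\item[(ii)] $n\leq3$ or $j\leq1$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:examples} shows that (i) implies (ii). The reverse implication follows from Theorem~\ref{thm:BD} and Propositions~\ref{prop:index2} and~\ref{prop:deg8}.
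\end{proof}

\begin{rem}
In characteristic two, the proof of Proposition~\ref{prop:obstruction} uses total decomposability only through the form $\vf$ of Theorem~\ref{thm:BD}(b). Hence the Pfister form $\pi$ in \eqref{eq:pi} is not a multiple of any $(n-1)$-fold bilinear Pfister form defined over $F$. So part (b) of Theorem~\ref{thm:BD} does not extend to generically Pfister pairs, even on division algebras.
\end{rem}

\end{document}
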